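\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ak}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|||#1|||}

\begin{document}

\title[Sharp mixed-norm inequalities]{Sharp mixed-norm inequalities for free and independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
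Let $x_1,\ldots,x_n$ be random variables in a noncommutative $L_p$ space, free over a von Neumann subalgebra and with arbitrary distributions. For $1\le q\le p\le\infty$ we prove that
$$\max_{1\le i\le4}N_i(x)\le\Big\|\sum_{k=1}^n x_k\otimes\delta_k\Big\|_{L_p(\ell_q)}\le\sum_{i=1}^4N_i(x),$$
where the $N_i$ are the four norms introduced by Junge and Parcet for free copies. Every coefficient is optimal when $q<p$, and the best absolute equivalence constant is $4$. For $p\le q$ we obtain the dual formula, with absolute constants, from pairwise independence alone. This solves the transference problem of Junge and Parcet for variables which are not identically distributed. For independent variables and $q\le p<\infty$, the best constant has order $(t/\log(1+t))^{1/q}$, where $t=p/q$.
\end{abstract}

\maketitle

\section*{Introduction}

Rosenthal's inequality \cite{Ro} computes the mixed norm of independent random variables from their individual distributions. For $1\le q\le p<\infty$ it gives
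\begin{equation}\tag{$\Sigma_{pq}$}
\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_p\sim_{c_{p,q}}\max\Big\{\Big(\sum_k\|f_k\|_p^p\Big)^{1/p},\Big(\sum_k\|f_k\|_q^q\Big)^{1/q}\Big\}.
\end{equation}
Junge and Parcet found its noncommutative form, first for $q=1$ in \cite{JP0}. The main theorem of \cite{JP1} treats symmetrized free copies of one variable for all $1\le q\le p\le\infty$, with four terms on the right. Its proof goes through martingale Hardy spaces and gives a bound of order $(p-q)/(pq+q-p)$ as $(p,q)\to(\infty,1)$. For $p\le q$, they later showed in \cite{JP2} that independent copies and free copies have the same mixed norms up to absolute constants. These results suggest three problems.

\medskip
\noindent\textbf{Problem 1.} \emph{Find the constants in the free inequality, for arbitrary distributions.}

\smallskip
\noindent\textbf{Problem 2.} \emph{For $p\le q$, compare independent and free variables without assuming that they are identically distributed.}

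\smallskip
\noindent\textbf{Problem 3.} \emph{For $q\le p<\infty$, find the order of the best constant for independent variables.}
\medskip

Remark 5.17 of \cite{JP1} asks whether the constants there are bounded in $p$ and $q$, and the introduction of that paper notes the lack of a direct proof. Problem 2 is posed in \cite[Problems 1 and 2]{JP2}, together with its analogue for $L_p$ norms of sums. We solve the three problems by one method.

\medskip
\noindent\textbf{1. Mixed norms.}
Let $\N\subset\Ak_1,\ldots,\Ak_n\subset\A$ be von Neumann algebras, with conditional expectations $\E:\A\to\N$ and $\E_k:\A\to\Ak_k$. For a sequence $y=(y_1,\ldots,y_n)$, write $\|y\|_m$ for its norm in $\ell_m^n(L_m)$. Given $1\le q\le p\le\infty$, put
$$\frac1r=\frac1q-\frac1p,\qquad\frac1s=\frac1{2p}+\frac1{2q}.$$
Pisier's mixed norms \cite{P}, in the form used in \cite[Section 1.2]{JP1}, are
\begin{align*}
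\|x\|_{L_p(\A;\ell_q^n)}&=\sup\big\{\|(ax_kb)\|_q:\ \|a\|_{L_{2r}(\A)},\|b\|_{L_{2r}(\A)}\le1\big\},\\
\|x\|_{L_{p'}(\A;\ell_{q'}^n)}&=\inf\big\{\|a\|_{L_{2r}(\A)}\|y\|_{q'}\|b\|_{L_{2r}(\A)}:\ x_k=ay_kb\big\}.
\end{align*}
Together they cover all pairs of indices. Letting $a,b$ run only over the unit ball of $L_{2r}(\N)$, we define
\begin{align*}
N_1(x)&=\sup_{a,b}\|(ax_kb)\|_q,& N_2(x)&=\sup_a\|(ax_k)\|_s,\\
N_3(x)&=\sup_b\|(x_kb)\|_s,& N_4(x)&=\|x\|_p,
\end{align*}
and $\|x\|_\J=\max_iN_i(x)$. For $x_k\in L_{p'}(\Ak_k)$, the corresponding sum norm is
$$\|x\|_\K=\inf\big\{\|a\|_{2r}\|y^1\|_{q'}\|b\|_{2r}+\|\tilde a\|_{2r}\|y^2\|_{s'}+\|y^3\|_{s'}\|\tilde b\|_{2r}+\|y^4\|_{p'}\big\}.$$
The infimum is over $x_k=ay_k^1b+\tilde ay_k^2+y_k^3\tilde b+y_k^4$, with $a,b,\tilde a,\tilde b\in L_{2r}(\N)$ and the $y_k^i$ in $L_p$ spaces over $\Ak_k$ of the indicated exponents. These two norms depend on the inclusions $\N\subset\Ak_k$, but not on the relative position of the $\Ak_k$.

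\medskip
\noindent\textbf{2. Free random variables.}
Our main result is the following.

\begin{main}\label{A}
Let $\Ak_1,\ldots,\Ak_n$ be free over $\N$, let $1\le q\le p\le\infty$ and let $x_k\in L_p(\Ak_k)$. Then
$$\|x\|_\J\le\|x\|_{L_p(\A;\ell_q^n)}\le N_1(x)+N_2(x)+N_3(x)+N_4(x)\le4\|x\|_\J.$$
For each $q<p$ the first inequality is sharp, and no coefficient in the sum can be lowered, even if the other three are enlarged. The constant $4$ is the least one which is valid for all $p$ and $q$.
\end{main}

The endpoint $(\infty,1)$ is close to Voiculescu's inequality \cite{V,J}, and we use the projections from its proof. That inequality was extended to $L_p$ in \cite{JPX} and to symmetric spaces in \cite{CR}. Those results concern sums of free variables, and we do not need them. Instead we split the coefficients $a,b$ by projecting onto a convex subset of $L_2(\A)$. The contractions which implement this projection then work for every exponent.

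\medskip
\noindent\textbf{3. Independent random variables.}
The $\Ak_k$ are \emph{pairwise independent} over $\N$ if $\E(yy')=\E(y)\E(y')$ whenever $y\in\Ak_j$, $y'\in\Ak_k$ and $j\ne k$. They are \emph{order independent} \cite{JX} if this holds for $y'\in\Ak_k$ and all $y$ in the algebra generated by $\Ak_1,\ldots,\Ak_{k-1}$. The latter notion is the increasing independence of \cite{JP2}. It implies the former, and includes both tensor independence and freeness.

\begin{main}\label{B}
Let $\Ak_1,\ldots,\Ak_n$ be pairwise independent over $\N$.
\begin{itemize}
\item[i)] If $1\le p'\le q'\le\infty$ and $x_k\in L_{p'}(\Ak_k)$, then
$$\|x\|_{L_{p'}(\A;\ell_{q'}^n)}\le\|x\|_\K\le108\,\|x\|_{L_{p'}(\A;\ell_{q'}^n)}.$$
For free algebras, $108$ can be replaced by $4$.
\item[ii)] If $1\le p<2$, $1/\nu=1/p-1/2$ and $x_k\in L_p(\Ak_k)$, then for independent random signs $\varepsilon_k$
$$\mathbb E\Big\|\sum_k\varepsilon_kx_k\Big\|_p\sim\inf\big\{\|a\|_\nu\|y^1\|_2+\|y^2\|_2\|b\|_\nu+\|y^3\|_p\big\}$$
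with absolute constants. The infimum is over $x_k=ay_k^1+y_k^2b+y_k^3$, with $a,b\in L_\nu(\N)$, $y_k^1,y_k^2\in L_2(\Ak_k)$ and $y_k^3\in L_p(\Ak_k)$.
\end{itemize}
\end{main}

Thus both norms change by at most an absolute factor when $\A$ is replaced by the amalgamated free product of the $\Ak_k$. This solves Problem 2. The results of \cite{JP2} assume top-subsymmetric copies, while the Rosenthal inequality of \cite{JX} allows arbitrary distributions but has a constant that blows up as $p\to1$. For classical variables Theorem \ref{B} belongs to the family of Johnson--Schechtman inequalities \cite{JS}; see \cite{JSuZ} for noncommutative versions without amalgamation.

\begin{main}\label{C}
Let $\Ak_1,\ldots,\Ak_n$ be order independent over $\N$, let $1\le q\le p<\infty$ and put $t=p/q$. There is an absolute constant $C$ such that, for $x_k\in L_p(\Ak_k)$,
$$\|x\|_\J\le\|x\|_{L_p(\A;\ell_q^n)}\le C\Big(\frac t{\log(1+t)}\Big)^{1/q}\|x\|_\J.$$
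For every $p$ and $q$ this bound is optimal up to an absolute factor.
\end{main}

The classical case is due to Johnson, Schechtman and Zinn \cite{JSZ}. Jiao, Os\k{e}kowski, Wu and Zuo \cite{JOWZ} recently obtained the order $p/\log p$ in the noncommutative Burkholder inequality for tracial algebras. That is the closest result to the case $q=1$. Our argument is different and needs no trace.

\medskip
\noindent\textbf{4. The embedding theorem.}
We return to the setting of \cite{JP1}. Given $\N\subset\M$, let $\A$ be the free product over $\N$ of $n$ copies of $\M\oplus\M$, with the averaged expectation and with embeddings $\pi_k$. Put $U(x)=(\pi_k(x,-x))_k$. The space $\J_{p,q}^n(\M,\E)$ of \cite{JP1} is $L_p(\M)$ with the norm $\|U(x)\|_\J$.

\begin{main}\label{D}
For $1\le q\le p\le\infty$, the map $U:\J_{p,q}^n(\M,\E)\to L_p(\A;\ell_q^n)$ has norm at most $4$ and has a contractive left inverse. In particular, its image is $4$-complemented. Moreover, if $1/q=1-\theta+\theta/p$, then
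$$[\J_{p,1}^n(\M,\E),\J_{p,p}^n(\M,\E)]_\theta\simeq\J_{p,q}^n(\M,\E),$$
with constant at most $4$ in each direction.
\end{main}

We do not determine the best ratio between $\|x\|_{L_p(\A;\ell_q^n)}$ and $\|x\|_\J$ for each individual pair $(p,q)$. Nor do we claim that the numbers in Theorems \ref{B} and \ref{D} are optimal.

\medskip
\noindent\textbf{Background and notation.}
The algebra $\A$ carries a normal faithful state with density $D$, and $L_p$ spaces are Haagerup's. All subalgebras are unital and invariant under the modular group. Their conditional expectations are therefore positive contractive bimodule maps on $L_p$ for $p\ge1$, and they preserve $\tr$. We refer to \cite[Chapter 1]{JP1} for these facts; numbered references to \cite{JP1} follow the arXiv text. For a sequence $v$ we write $\bE v=(\E_kv_k)_k$. The statements involving $p$ and $q$ are trivial for $p=q$, so from now on $q<p$ and hence $q\le r<\infty$.

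\section{Weighted norms}

In this section we rewrite all the norms in terms of one function of two sequences of densities. A \emph{density} is an element of $L_1(\A)_+$. We identify a single density with the constant sequence. For $x\in L_p(\A)^n$ and sequences of densities $\sigma,\sigma'$, put
$$\Psi_x(\sigma,\sigma')=\Big(\sum_k\big\|\sigma_k^{1/2r}x_k\,{\sigma_k'}^{1/2r}\big\|_q^q\Big)^{1/q}.$$
This is homogeneous of degree $1/2r$ in each of $\sigma$ and $\sigma'$. By polar decomposition,
\begin{equation}\label{sup}
\|x\|_{L_p(\A;\ell_q^n)}=\sup\big\{\Psi_x(h,h'):\ h,h'\in L_1(\A)_+,\ \tr h,\tr h'\le1\big\}.
\end{equation}
Let $g,g'\in L_1(\N)_+$ have trace at most $1$, and let $d,d'$ be sequences of densities with $\|d\|_1,\|d'\|_1\le1$. H\"older's inequality gives
\begin{equation}\label{four}
\begin{aligned}
\Psi_x(g,g')&\le N_1(x),&\qquad\Psi_x(g,d')&\le N_2(x),\\
\Psi_x(d,g')&\le N_3(x),&\qquad\Psi_x(d,d')&\le N_4(x).
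\end{aligned}
\end{equation}
Each of these becomes an equality on taking suprema. If $x_k\in L_p(\Ak_k)$, it is enough to use $d_k,d_k'\in L_1(\Ak_k)$.

We shall use the Heinz--Kato inequality \cite{Ka}. For positive measurable operators $A,B$, a contraction $c$ and $0<\theta\le1$, it says that
\begin{equation}\label{heinz}
cAc^*\le B\quad\Longrightarrow\quad cA^\theta c^*\le B^\theta.
\end{equation}

\begin{lemma}\label{basic}
Let $x\in L_p(\A)^n$.
\begin{itemize}
\item[i)] $\Psi_x$ is increasing in each $\sigma_k$ and each $\sigma_k'$.
\item[ii)] If $c_k,c_k'\in\A$ are contractions and $y_k=c_k^*x_kc_k'$, then
$$\Psi_y(\sigma,\sigma')\le\Psi_x\big((c_k\sigma_kc_k^*),(c_k'\sigma_k'c_k'^*)\big).$$
\item[iii)] If $\sigma_k,\sigma_k'\in L_1(\Ak_k)$, then $\Psi_{\bE x}(\sigma,\sigma')\le\Psi_x(\sigma,\sigma')$.
\item[iv)] $\|\bE x\|_\J\le\|x\|_\J\le\|x\|_{L_p(\A;\ell_q^n)}$.
\end{itemize}
\end{lemma}

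\begin{proof}
If $a^*a\le b^*b$, then $a$ is a contraction times $b$, so $\|ay\|_q\le\|by\|_q$. Thus i) and ii) follow from \eqref{heinz} with $\theta=1/r$. Part iii) and the first inequality in iv) hold because $\E_k$ is a contractive bimodule map. Finally, a sequence $d$ is dominated by the single density $\sum_jd_j$, whose trace is $\|d\|_1$. The last inequality now follows from i), \eqref{sup} and \eqref{four}.
\end{proof}

The next result is a data processing inequality. Its proof by interpolation is of the kind used by Beigi \cite{Be}; see also \cite[Section 5]{HJX}.

\begin{lemma}\label{dpi}
Let $\B\subset\A$ be a subalgebra with expectation $\EE$, and let $q\le\kappa\le r$. If $h,h'\in L_{r/\kappa}(\A)_+$ and $y\in L_p(\B)$, then
$$\big\|h^{1/2\kappa}y\,{h'}^{1/2\kappa}\big\|_q\le\big\|\EE(h)^{1/2\kappa}y\,\EE(h')^{1/2\kappa}\big\|_q.$$
\end{lemma}

\begin{proof}
Put $m=r/\kappa$. Powers are norm continuous on positive cones \cite[Lemma 3.2]{Ra}. We may therefore assume that $h=D^{1/2m}aD^{1/2m}$ with $a\in\A$ positive and invertible, and similarly for $h'$. Then $h$ and $\rho=\EE(h)$ are nonsingular, and $h$ is dominated by a multiple of $\rho$. Hence
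$$c(z)=h^z\rho^{-z},\qquad0\le\operatorname{Re}z\le1/2,$$
extends to a bounded weakly continuous function, analytic in the interior. Its values are fixed by the dual action, so they lie in $\A$.

The operators $c(it)$ are unitary. For $c=c(1/2)$ we have $\rho^{1/2}\EE(c^*c)\rho^{1/2}=\rho$, so $\EE(c^*c)=1$. The functional $\tr(\rho^m\,\cdot)$ is $\EE$-invariant, and thus $\EE$ commutes with its modular group. It follows that
$$\EE\big(|c(1/2+it)|^2\big)=\EE(\rho^{it}c^*c\rho^{-it})=1.$$
Left multiplication by $c(z)$ is therefore contractive from $\B$ to $\A$ on the left edge of the strip, and from $L_2(\B)$ to $L_2(\A)$ on the right edge. By Stein interpolation in Kosaki's scale \cite{Ko}, the element $\alpha=c(1/2\kappa)$ satisfies
$$h^{1/2\kappa}=\alpha\rho^{1/2\kappa},\qquad\|\alpha w\|_{2\kappa}\le\|w\|_{2\kappa}\quad\text{for }w\in L_{2\kappa}(\B).$$

Define $\rho'$ and $\alpha'$ in the same way from $h'$, and let $w=\rho^{1/2\kappa}y\,{\rho'}^{1/2\kappa}\in L_q(\B)$. Since $q\le\kappa$, polar decomposition gives $w=w_1w_2w_3$ over $\B$, with $w_1,w_3\in L_{2\kappa}(\B)$ and with the product of the three norms equal to $\|w\|_q$. H\"older's inequality for $(\alpha w_1)w_2(w_3\alpha'^*)$ gives $\|\alpha w\alpha'^*\|_q\le\|w\|_q$, as required.
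\end{proof}

\begin{corollary}\label{super}
The function $\Psi_x^r$ is superadditive and positively homogeneous in the pair $(\sigma,\sigma')$.
\end{corollary}

\begin{proof}
Embed $\A$ diagonally in $\A\oplus\A$, with weights $\lambda$ and $1-\lambda$ on the two summands. On $L_p$ this is the map $y\mapsto(\lambda^{1/p}y,(1-\lambda)^{1/p}y)$, and on $L_1$ the expectation adds the two components. Lemma \ref{dpi} with $\kappa=r$ gives
$$\lambda^{q/p}\Psi_x(\sigma,\sigma')^q+(1-\lambda)^{q/p}\Psi_x(\gamma,\gamma')^q\le\Psi_x(\sigma+\gamma,\sigma'+\gamma')^q.$$
Since $q/p+q/r=1$, the supremum of the left side over $0<\lambda<1$ is $(\Psi_x(\sigma,\sigma')^r+\Psi_x(\gamma,\gamma')^r)^{q/r}$.
\end{proof}

\section{Splitting of densities}

Here we show that an approximation in $L_2$ is enough to split $\Psi_x$ into four terms. We then construct such approximations for free products and for martingales.

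\subsection{A nearest point lemma}
The use of the commutant in the following proof is in the spirit of Sakai's Radon--Nikodym theorem \cite{Sa}.

\begin{lemma}\label{near}
Let $\B\subset\A$ be a subalgebra with expectation $\EE$. Let $\gamma\in L_1(\B)_+$ and $\xi,\eta\in L_2(\A)$ satisfy $\EE(\eta\eta^*)\le\gamma$. Then there are contractions $T,S\in\B$ with
$$T+S=1,\qquad\EE(T\xi\xi^*T^*)\le\gamma,\qquad\|S\xi\|_2\le\|\xi-\eta\|_2.$$
\end{lemma}

\begin{proof}
Let $\B$ act on $L_2(\A)$ by left multiplication, with commutant $\B'$. The set
$$\mathsf C=\{\zeta:\EE(\zeta\zeta^*)\le\gamma\}=\big\{\zeta:\|b\zeta\|_2^2\le\tr(b^*b\gamma)\text{ for all }b\in\B\big\}$$
is closed, convex and invariant under the contractions of $\B'$. Let $\zeta$ be the point of $\mathsf C$ nearest to $\xi$. Since $\eta\in\mathsf C$, we have $\|\xi-\zeta\|_2\le\|\xi-\eta\|_2$.

If $c\in\B'$ is a contraction, then $(1-c^*c)\zeta\in\mathsf C$. The variational inequality for the nearest point gives $\operatorname{Re}\langle c(\xi-\zeta),c\zeta\rangle\ge0$. By homogeneity this holds for all $c\in\B'$, and therefore
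$$\|c(2\zeta-\xi)\|_2^2=\|c\xi\|_2^2-4\operatorname{Re}\langle c(\xi-\zeta),c\zeta\rangle\le\|c\xi\|_2^2.$$
So $V(c\xi)=c(2\zeta-\xi)$ defines a contraction, which we extend by zero on $(\B'\xi)^\perp$. It commutes with $\B'$, and hence belongs to $\B$. Put $T=(1+V)/2$ and $S=(1-V)/2$. Then $T\xi=\zeta$ and $S\xi=\xi-\zeta$.
\end{proof}

Let $\B_1,\ldots,\B_n$ be subalgebras and let $\gamma_k\in L_1(\B_k)_+$. We say that a sequence of densities $\sigma$ is \emph{$\delta$-close to $\gamma$} over $(\B_k)$ if there are $\eta_k\in L_2(\A)$ with
$$\EE_{\B_k}(\eta_k\eta_k^*)\le\gamma_k,\qquad\sum_k\|\sigma_k^{1/2}-\eta_k\|_2^2\le\delta.$$
For any sequence of densities $d$, we have
\begin{equation}\label{order}
\sigma_k\le\gamma_k+d_k\text{ for all }k\quad\Longrightarrow\quad\sigma\text{ is }\|d\|_1\text{-close to }\gamma.
\end{equation}
Indeed, in that case $\sigma_k^{1/2}=\gamma_k^{1/2}c_k+d_k^{1/2}c_k'$ with contractions $c_k,c_k'\in\A$, and we can take $\eta_k=\gamma_k^{1/2}c_k$.

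\begin{proposition}\label{split}
Let $x_k\in L_p(\B_k)$. Suppose that $\sigma$ is $\delta$-close to $\gamma$ and that $\sigma'$ is $\delta'$-close to $\gamma'$ over $(\B_k)$. Then there are sequences of densities $e,e'$ with $\|e\|_1\le\delta$, $\|e'\|_1\le\delta'$ and
$$\Psi_x(\sigma,\sigma')\le\Psi_x(\gamma,\gamma')+\Psi_x(\gamma,e')+\Psi_x(e,\gamma')+\Psi_x(e,e').$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{near} to $\xi=\sigma_k^{1/2}$ to obtain $T_k,S_k\in\B_k$, and put $e_k=\EE_{\B_k}(S_k\sigma_kS_k^*)$. Then $\|e\|_1\le\delta$ and $\EE_{\B_k}(T_k\sigma_kT_k^*)\le\gamma_k$. Define $T_k',S_k',e_k'$ likewise. Expand
$$x_k=(T_k+S_k)^*x_k(T_k'+S_k')$$
and use the triangle inequality in $\ell_q^n(L_q)$. To each of the four terms apply Lemma \ref{basic} ii), then Lemma \ref{dpi} with $\kappa=r$, and finally Lemma \ref{basic} i).
\end{proof}

\subsection{Free products}
The next lemma is the only place in the proof of the upper estimate where freeness is used.

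\begin{lemma}\label{free}
Assume that the $\Ak_k$ are free over $\N$ and generate $\A$. Then every density $h$ with $\tr h\le1$ is $1$-close to $\E(h)$ over $(\Ak_k)$.
\end{lemma}

\begin{proof}
Let $H_k\subset L_2(\A)$ be the closed span of the vectors $wD^{1/2}$, where $w$ is a reduced word whose first letter lies in $\Ak_k\cap\ker\E$. Let $P_k$ be the projection onto $H_k$. By freeness,
$$L_2(\A)=L_2(\N)\oplus H_1\oplus\cdots\oplus H_n.$$
Each $P_k$ commutes with the left action of $\N$, and $yH_k^\perp\subset H_k$ for $y\in\Ak_k\cap\ker\E$.

Put $\xi=h^{1/2}$ and $\eta_k=(1-P_k)\xi$. For positive $y\in\Ak_k$ we get
$$\langle\eta_k,y\eta_k\rangle=\langle\eta_k,\E(y)\eta_k\rangle\le\langle\xi,\E(y)\xi\rangle=\tr(y\E(h)).$$
This means that $\E_k(\eta_k\eta_k^*)\le\E(h)$. Moreover, $\sum_k\|\xi-\eta_k\|_2^2=\sum_k\|P_k\xi\|_2^2\le1$.
\end{proof}

\subsection{Martingales}
We recall the monotonicity theorem of Uhlmann and Petz \cite{U,Pe}, in the case of restriction to a two-dimensional subalgebra. For densities $A,B$, a projection $P\in\A$ and $0<\theta<1$,
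\begin{equation}\label{petz}
\tr(A^\theta B^{1-\theta})\le\tr(PA)^\theta\tr(PB)^{1-\theta}+\tr(P^\perp A)^\theta\tr(P^\perp B)^{1-\theta}.
\end{equation}

\begin{lemma}\label{mart}
Let $1<m<\infty$ and $K>1$. Let $h_0,\ldots,h_n$ be a positive martingale in the unit ball of $L_m(\A)$. Then there are densities $d_k$ with
$$h_k^m\le K^mh_{k-1}^m+d_k,\qquad\|d\|_1\le1/F(K),$$
where $F(K)=1-mK^{1-m}+(m-1)K^{-m}$.
\end{lemma}

\begin{proof}
Put $A=h_k^m$, $B=h_{k-1}^m$ and $d_k=(A-K^mB)_+$. Let $P\in\A$ be the support of $d_k$, and let $\alpha=\tr(PA)$ and $\beta=\tr(PB)$. Then $\tr d_k=\alpha-K^m\beta$, so $\tr d_k\le\alpha$ and $\beta\le K^{-m}\alpha$.

The function
$$\phi(\alpha,\beta)=\alpha-m\alpha^{1/m}\beta^{1-1/m}+(m-1)\beta$$
is nonnegative, and it decreases in $\beta$ on $[0,\alpha]$. The martingale property gives $\tr(A^{1/m}B^{1-1/m})=\tr(h_kh_{k-1}^{m-1})=\tr B$. By \eqref{petz}, after discarding the nonnegative contribution of $P^\perp$,
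\begin{align*}
\tr A-\tr B&=\tr A-m\tr(A^{1/m}B^{1-1/m})+(m-1)\tr B\\
&\ge\phi(\alpha,\beta)\ge\phi(\alpha,K^{-m}\alpha)=F(K)\alpha\ge F(K)\tr d_k.
\end{align*}
The sum over $k$ of the left side telescopes and is at most $1$.
\end{proof}

\section{Lifting of independent variables}

In this section the $\Ak_k$ are pairwise independent over $\N$. Equivalently, $\E_k(y)=\E(y)$ for $y\in\Ak_j$ and $j\ne k$. Given $u_k\in L_p(\Ak_k)$, we construct $v$ with $\bE v=u$ whose mixed norm is controlled by $\|u\|_\J$. We first use a Grothendieck--Pietsch separation argument, as is done repeatedly in \cite{JP1}. We then truncate and iterate, following the scheme by which Haagerup and Musat proved Khintchine inequalities \cite{HM}.

\subsection{Domination}
Let $X$ be the real space of selfadjoint sequences $\sigma$ with $\sigma_k\in L_1(\Ak_k)$, and let $X_+$ be its positive cone. Define
\begin{align*}
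\omega(\sigma)&=\inf\big\{\tr g+\|d\|_1:\ \sigma_k\le g+d_k,\ g\in L_1(\N)_+,\ d\in X_+\big\},\\
\tn u&=\sup\big\{\Psi_u(\sigma,\sigma'):\ \sigma,\sigma'\in X_+,\ \omega(\sigma),\omega(\sigma')\le1\big\}.
\end{align*}
The functional $\omega$ is sublinear on $X$, is at most $\|\sigma\|_1$, and vanishes on $-X_+$. For $u_k\in L_p(\Ak_k)$ we have
\begin{equation}\label{equiv}
\|u\|_\J\le\tn u\le2^{2-1/r}\|u\|_\J.
\end{equation}
The first inequality follows from the equality cases of \eqref{four}. For the second, suppose that $\sigma_k\le g+d_k$ and $\sigma_k'\le g'+d_k'$. By \eqref{order}, Proposition \ref{split} and \eqref{four},
$$\Psi_u(\sigma,\sigma')\le\big((\tr g)^{1/2r}+\|d\|_1^{1/2r}\big)\big((\tr g')^{1/2r}+\|d'\|_1^{1/2r}\big)\|u\|_\J,$$
and it remains to use the concavity of $y\mapsto y^{1/2r}$.

We call a sequence $z$ \emph{admissible} if $z_k\in\Ak_k$, $0\le z_k\le1$ and $\sum_k\E(z_k)\le1$.

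\begin{lemma}\label{dom}
Let $u_k\in L_p(\Ak_k)$ and $\tn u\le1$. There are admissible sequences $z,z'$ such that, for all projections $c,c'\in\A$ and all sequences of densities $\sigma,\sigma'$,
$$\Psi_{(cu_kc')}(\sigma,\sigma')\le\Big(\sum_k\tr(cz_kc\,\sigma_k)\Big)^{1/2r}\Big(\sum_k\tr(c'z_k'c'\sigma_k')\Big)^{1/2r}.$$
\end{lemma}

\begin{proof}
By homogeneity, on $X_+\times X_+$ we have
$$\Psi_u(\sigma,\sigma')^r\le\sqrt{\omega(\sigma)\omega(\sigma')}\le\tfrac12\big(\omega(\sigma)+\omega(\sigma')\big).$$
The left side is superadditive and positively homogeneous by Corollary \ref{super}. The right side is sublinear on $X\times X$. The sandwich form of the Hahn--Banach theorem yields linear functionals $L,L'\le\omega$ on $X$ such that $\Psi_u(\sigma,\sigma')^r\le\frac12(L(\sigma)+L'(\sigma'))$ on $X_+\times X_+$.

The functional $L$ is bounded and positive, so $L(\sigma)=\sum_k\tr(z_k\sigma_k)$ with positive $z_k\in\Ak_k$. Testing $L\le\omega$ on $d\in X_+$ and on $g\in L_1(\N)_+$ shows that $z$ is admissible. The same applies to $L'$. Replacing $(\sigma,\sigma')$ by $(\mu\sigma,\sigma'/\mu)$ and minimizing over $\mu>0$, we get
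$$\Psi_u(\sigma,\sigma')\le L(\sigma)^{1/2r}L'(\sigma')^{1/2r}.$$
Apply this to $(\E_k(c\sigma_kc))_k$ and $(\E_k(c'\sigma_k'c'))_k$. The assertion follows from Lemma \ref{basic} ii) and Lemma \ref{dpi}.
\end{proof}

\subsection{Truncation}
From now on $\lambda=2\cdot9^r$, so that $(2/\lambda)^{1/2r}=1/3$.

\begin{lemma}\label{trunc}
Let $z$ be admissible, and put $Z=\sum_kz_k$, $f=1_{[0,\lambda]}(Z)$ and $w=1-f$. Then $fZf\le\lambda$ and $\E_k(w)\le2/\lambda$ for all $k$. Moreover, for $\sigma\in X_+$,
$$\sum_k\tr(wz_kw\,\sigma_k)\le\frac2\lambda\,\omega(\sigma),\qquad\sum_k\tr(cz_kc\,\sigma_k)\le\omega(\sigma)\quad\text{for }c\in\{1,f\}.$$
\end{lemma}

\begin{proof}
Pairwise independence gives
$$\E_k(Z)=z_k+\sum_{j\ne k}\E(z_j)\le2,\qquad\E(Z^2)\le\E(Z)^2+\sum_k\E(z_k^2)\le2.$$
Since $w\le Z/\lambda$ and $wZw\le Z^2/\lambda$, both $\E_k(w)$ and $\E(wZw)$ are at most $2/\lambda$. Let $\sigma_k\le g+d_k$ as in the definition of $\omega$. For any projection $c$,
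$$\sum_k\tr(cz_kc\,\sigma_k)\le\tr\big(\E(cZc)g\big)+\sum_k\tr\big(\E_k(c)d_k\big).$$
Take $c=w$ for the first estimate. For the second, use $cZc\le Z$.
\end{proof}

\begin{proposition}\label{lift}
If $u_k\in L_p(\Ak_k)$, there is $v\in L_p(\A)^n$ with $\bE v=u$ and $\|v\|_{L_p(\A;\ell_q^n)}\le108\,\|u\|_\J$.
\end{proposition}

\begin{proof}
Assume that $\tn u\le1$. Take $z,z'$ from Lemma \ref{dom}, and let $f,w$ and $f',w'$ be their projections from Lemma \ref{trunc}. Put $v_k^0=fu_kf'$. By \eqref{sup} and Lemma \ref{dom},
$$\|v^0\|_{L_p(\A;\ell_q^n)}\le\lambda^{1/r}=9\cdot2^{1/r}.$$
On the other hand, $u_k-v_k^0=wu_k+fu_kw'$. Let $\sigma,\sigma'\in X_+$ satisfy $\omega(\sigma),\omega(\sigma')\le1$. Lemma \ref{basic} iii) and Lemmas \ref{dom} and \ref{trunc} give
$$\Psi_{u-\bE v^0}(\sigma,\sigma')\le\Psi_{(wu_k)}(\sigma,\sigma')+\Psi_{(fu_kw')}(\sigma,\sigma')\le2(2/\lambda)^{1/2r}=2/3.$$
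Thus $\tn{u-\bE v^0}\le2/3$. Repeating the construction on the successive remainders and summing the geometric series, we obtain $v$ with $\bE v=u$ and norm at most $27\cdot2^{1/r}\tn u$. Now use \eqref{equiv}.
\end{proof}

The same truncation handles row and column square functions.

\begin{proposition}\label{liftrc}
Let $2<m\le\infty$ and $u_k\in L_m(\Ak_k)$. Put
$$\|u\|_*=\max\Big\{\Big\|\sum_k\E(u_k^*u_k)\Big\|_{m/2}^{1/2},\ \Big\|\sum_k\E(u_ku_k^*)\Big\|_{m/2}^{1/2},\ \|u\|_m\Big\}.$$
There is $v\in L_m(\A)^n$ with $\bE v=u$ such that both $(\sum_kv_k^*v_k)^{1/2}$ and $(\sum_kv_kv_k^*)^{1/2}$ have $L_m$ norm at most $18\|u\|_*$.
\end{proposition}

\begin{proof}
We use the preceding notation with $(p,q)=(m/2,1)$. Let $\Phi_u(\sigma)=\|(u_k\sigma_k^{1/2r})\|_2$, and define the norm
$$[u]=\sup\big\{\max(\Phi_u(\sigma),\Phi_{u^*}(\sigma)):\ \sigma\in X_+,\ \omega(\sigma)\le1\big\}\ge\|u\|_m.$$
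For $y=(u_k^*u_k)$ we have $\Psi_y(\sigma,\sigma)=\Phi_u(\sigma)^2$ and $\Psi_y(\sigma,\sigma')\le\Phi_u(\sigma)\Phi_u(\sigma')$. Hence $\tn y=\sup_{\omega(\sigma)\le1}\Phi_u(\sigma)^2$ and $\|y\|_\J\le\|u\|_*^2$. The same holds for $u^*$, so \eqref{equiv} gives $[u]\le2^{1-1/2r}\|u\|_*$.

Assume that $[u]\le1$. Apply Lemma \ref{dom} to $y$, and let $z$ be the average of the two sequences that it provides. Then $z$ is admissible, and for every projection $c$
$$\Phi_{(u_kc)}(\sigma)\le\Big(\sum_k\tr(cz_kc\,\sigma_k)\Big)^{1/2r}.$$
Let $f,w$ be the projections associated with $z$, and obtain $f',w'$ in the same way from $u^*$. Put $v_k^0=f'u_kf$. The column norm of $v^0$ is the supremum of $\Phi_{v^0}(h)$ over densities of trace $1$, and so it is at most $\lambda^{1/2r}=3\cdot2^{1/2r}$. By symmetry, the row norm has the same bound.

Now write $u_k-v_k^0=u_kw+w'u_kf$. For $\xi\in L_2(\A)$, testing against $L_2(\Ak_k)$ shows that $\|\E_k(w'\xi)\|_2\le\|\E_k(w')\|_\infty^{1/2}\|\xi\|_2$. If $\sigma\in X_+$ and $\omega(\sigma)\le1$, Lemma \ref{trunc} therefore gives
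$$\Phi_{u-\bE v^0}(\sigma)\le(2/\lambda)^{1/2r}+(2/\lambda)^{1/2}\le2/3.$$
The adjoints satisfy the same estimate, so $[u-\bE v^0]\le2/3$. Iteration produces $v$ with row and column norms at most $9\cdot2^{1/2r}[u]\le18\|u\|_*$.
\end{proof}

\section{Main results}

We now prove the four theorems. The lower estimates in Theorems \ref{A} and \ref{C} are contained in Lemma \ref{basic} iv).

\subsection{Free random variables}

\begin{proof}[Proof of Theorem \ref{A}]
\textsc{Step 1.} By Lemma \ref{dpi}, the densities $h,h'$ in \eqref{sup} may be replaced by their expectations onto the algebra generated by the $\Ak_k$. So we may assume that this algebra is $\A$. Lemma \ref{free} and Proposition \ref{split} give
$$\Psi_x(h,h')\le\Psi_x(\E h,\E h')+\Psi_x(\E h,e')+\Psi_x(e,\E h')+\Psi_x(e,e'),$$
with $\|e\|_1,\|e'\|_1\le1$. By \eqref{four}, the right side is at most $\sum_iN_i(x)$.

\smallskip
\textsc{Step 2.} Fix $q<p$ and take $\N=\mathbb C$. Let each $\Ak_k$ be $\mathrm M_2$, equipped with the density $\operatorname{diag}(\lambda_1,\lambda_2)$, where $\lambda_2=n^{-2}$ and $\lambda_1=1-n^{-2}$. Let $x_k$ be the matrix unit $e_{ij}$ in $L_p(\Ak_k)=S_p^2$. With $\mu_i=(n\lambda_i)^{1/2r}$, we find
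$$(N_1,N_2,N_3,N_4)(x)=n^{1/p}(\mu_i\mu_j,\ \mu_i,\ \mu_j,\ 1).$$
As $n\to\infty$ we have $\mu_1\to\infty$ and $\mu_2\to0$. Each of the four choices of $(i,j)$ thus makes a different term dominate the other three. By the inequalities already proved, the ratio of the mixed norm to that term tends to $1$. This shows that the lower estimate and all four coefficients are sharp.

\smallskip
\textsc{Step 3.} Take $(p,q)=(\infty,1)$ and $\N=\mathbb C$. Let the $x_k$ be free projections of trace $1/n$ in a tracial algebra. Then $N_i(x)=1$ for all $i$, while the mixed norm is at least $\|\sum_kx_k\|_\infty$. By the free Poisson limit theorem \cite{VDN}, the distribution of this sum converges to a law with support $[0,4]$. Hence $\liminf_n\|\sum_kx_k\|_\infty\ge4$.
\end{proof}

\subsection{Independent random variables}

\begin{proof}[Proof of Theorem \ref{B}]
We use the bracket $\langle u,x\rangle=\sum_k\tr(u_kx_k)$. The factorization expressions in the statement are norms by \cite[Theorem A]{JP1}, applied to $\N\subset\Ak_1\oplus\cdots\oplus\Ak_n$.

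i) For fixed $n$, the norm $\|\cdot\|_\K$ is equivalent to $\|\cdot\|_{p'}$, and $p'<\infty$. Its dual space therefore consists of the sequences $u_k\in L_p(\Ak_k)$. Taking suprema over the four kinds of factorization shows that the dual norm is $\|u\|_\J$. In the same way, $L_{p'}(\A;\ell_{q'}^n)^*=L_p(\A;\ell_q^n)$ isometrically. Moreover,
$$\langle v,x\rangle=\langle\bE v,x\rangle\qquad\text{for }v\in L_p(\A)^n,\ x_k\in L_{p'}(\Ak_k).$$
The first inequality now follows from Lemma \ref{basic} iv), and the second from Proposition \ref{lift}. In the free case Theorem \ref{A} allows us to take $v=u$, with constant $4$.

ii) The left side is at most the infimum, by H\"older's inequality and because $L_p$ has type $p$ with constant $1$. Conversely, the norm dual to the infimum is $\|u\|_*$, with $m=p'$. Let $\|u\|_*\le1$ and take $v$ from Proposition \ref{liftrc}. The noncommutative Khintchine inequality \cite{LP,HJX} has an absolute constant $c$ for $1\le p\le2$, and in dual form it gives
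$$|\langle v,x\rangle|\le c\max\Big\{\Big\|\sum_kv_k^*v_k\Big\|_{m/2}^{1/2},\Big\|\sum_kv_kv_k^*\Big\|_{m/2}^{1/2}\Big\}\ \mathbb E\Big\|\sum_k\varepsilon_kx_k\Big\|_p.$$
Since $\langle u,x\rangle=\langle v,x\rangle$, the infimum is at most $18c\,\mathbb E\|\sum_k\varepsilon_kx_k\|_p$.
\end{proof}

\begin{remark}
Suppose that $\E(x_k)=0$ and that each $\Ak_k$ is independent of the algebra generated by all the others. Then the signs in part ii) can be dropped at the cost of a factor $2$, by \cite[Lemma 1.2]{JX}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\A_0=\N$, and let $\A_k$ be generated by $\Ak_1,\ldots,\Ak_k$. Order independence says that $\E_k=\E$ on $\A_{k-1}$. Put $m=r/q$, which is the index conjugate to $t$.

\smallskip
\textsc{Step 1.} In the supremum defining the mixed norm, we may take $a=h^{1/2q}$ and $b={h'}^{1/2q}$, with $h,h'$ positive in the unit ball of $L_m(\A)$. Let $(h_k)$ and $(h_k')$ be their martingales with respect to $(\A_k)$. Lemma \ref{dpi} with $\kappa=q$ gives
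$$\|(ax_kb)\|_q\le\Psi_x\big((h_k^m),({h_k'}^m)\big).$$
Fix $K>1$, and put $\gamma_k=K^mh_{k-1}^m$ and $\gamma_k'=K^m{h_{k-1}'}^m$. By Lemma \ref{mart}, \eqref{order} and Proposition \ref{split} with $\B_k=\A$, the right side is at most
$$\Psi_x(\gamma,\gamma')+\Psi_x(\gamma,e')+\Psi_x(e,\gamma')+\Psi_x(e,e'),\qquad\|e\|_1,\|e'\|_1\le1/F(K).$$

Apply Lemma \ref{dpi} again, now with $\kappa=q$ and $\B=\Ak_k$. This replaces each sequence $\sigma$ in these four terms by $(\E_k(\sigma_k^{1/m})^m)_k$. The norms of $e$ and $e'$ do not increase. The sequence $\gamma$ becomes the single density $K^m\E(h)^m\in L_1(\N)$, of trace at most $K^m$, and likewise for $\gamma'$. Since $F(K)\le1$ and $r\ge q$, \eqref{four} yields
$$\|x\|_{L_p(\A;\ell_q^n)}\le\big(K^{1/2q}+F(K)^{-1/2r}\big)^2\|x\|_\J\le4\max\{K,1/F(K)\}^{1/q}\|x\|_\J.$$

\smallskip
\textsc{Step 2.} If $t\le2$, then $m\ge2$ and $F(2)=1-(m+1)2^{-m}\ge1/4$, so we take $K=2$. If $t\ge2$, we take $K=2\sqrt t$. Then $m-1=1/(t-1)$ and $K^{m-1}\le3$, so that
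$$F(K)=m(m-1)\int_1^Ky^{-m}\Big(1-\frac1y\Big)dy\ge\frac1{t-1}\int_2^K\frac{dy}{6y}=\frac{\log t}{12(t-1)}.$$
In both cases $\max\{K,1/F(K)\}$ is at most an absolute multiple of $t/\log(1+t)$.

\smallskip
\textsc{Step 3.} Take $\N=\mathbb C$, and let the $x_k$ be classical independent indicators of mean $1/n$. Then $\|x\|_\J=1$, and the mixed norm is $\|\sum_kx_k\|_t^{1/q}$. As $n\to\infty$, the norm $\|\sum_kx_k\|_t$ tends to the $L_t$ norm of a Poisson variable of mean $1$. This is at least an absolute multiple of $t/\log(1+t)$, see \cite{JSZ}.
\end{proof}

\subsection{Embedding and interpolation}

\begin{proof}[Proof of Theorem \ref{D}]
Theorem \ref{A} gives $\|U\|\le4$. Let $\Theta(y_1,y_2)=(y_1-y_2)/2$. This is an $\N$-bimodule contraction from $L_m(\M\oplus\M)$ to $L_m(\M)$ for every $m\ge1$. Define
$$Q(v)=\frac1n\sum_k\Theta\,\pi_k^{-1}\E_k(v_k).$$
Then $QU$ is the identity. By convexity, $n^{1/m}\|\frac1n\sum_ky_k\|_m\le\|y\|_m$. Using this for $m=q,s,p$, we get $N_i(UQv)\le N_i(v)$ for each $i$. By Lemma \ref{basic} iv), $Q$ is a contraction from $L_p(\A;\ell_q^n)$ to $\J_{p,q}^n(\M,\E)$. Hence $UQ$ is a projection of norm at most $4$.

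Neither $U$ nor $Q$ depends on $q$, and $[L_p(\A;\ell_1^n),L_p(\A;\ell_p^n)]_\theta=L_p(\A;\ell_q^n)$ isometrically \cite[Section 1.2]{JP1}. Let $\|x\|_\theta$ be the interpolation norm in the statement. Interpolating $Q$ and $U$, we obtain
$$\|x\|_\theta\le\|Ux\|_{L_p(\A;\ell_q^n)}\le4\|x\|_\theta.$$
The same two inequalities hold with $\|x\|_{\J_{p,q}^n}$ in place of $\|x\|_\theta$, and the assertion follows.
\end{proof}

\begin{remark}
Apply Theorem \ref{D} to the inclusions $\mathrm M_j\subset\mathrm M_j\otimes\M$ for $j\ge1$. By \cite[Lemma 7.7]{JP1}, the same bounds hold for the completely bounded norms in the operator space form of the embedding, \cite[Theorem 7.8]{JP1}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{A} does not require $a$ and $b$ to have the same exponent. Let $2\le\mu,\nu\le\infty$ and $1/q=1/\mu+1/p+1/\nu\le1$. Define $\Psi_x$ using $\sigma_k^{1/\mu}x_k{\sigma_k'}^{1/\nu}$, and omit a factor whose exponent is infinite. Lemma \ref{basic} and Proposition \ref{split} keep their proofs. In Lemma \ref{dpi} for densities, one factors $w$ through $L_\mu L_pL_\nu$.

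The inequalities of Theorem \ref{A} therefore hold for $a\in L_\mu(\A)$ and $b\in L_\nu(\A)$. The four terms arise by keeping or omitting each of $a\in L_\mu(\N)$ and $b\in L_\nu(\N)$. Combine this with the isometric interpolation formulas of \cite[Corollaries 4.7 and 4.10]{JP1} for $\A\subset\ell_\infty^n(\A)$. The maps $U$ and $Q$ then show, as above, that the constants in \cite[Theorems 5.16 and 5.18]{JP1} are also at most $4$. This answers \cite[Remark 5.17]{JP1} for all three interpolation theorems mentioned there.
\end{remark}

\end{document}
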